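\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\AZ}{{\mathcal A}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vphi}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}[1]{{\widetilde{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Densities and uniform rectifiability]{A short proof of the density square function criterion for uniform rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

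\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chousionis, Garnett, Le and Tolsa which characterizes uniform rectifiability by a Carleson condition on the difference of the densities of two concentric balls. The necessity of the condition is reduced, by polar coordinates, to an elementary estimate for functions of one variable. Its sufficiency is reduced directly to the bilateral weak geometric lemma, and the facts about uniform measures needed for this are proved in full.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<n<d$ be integers, and let $\mu$ be a Radon measure in $\R^d$ whose support $E$ has positive diameter. One calls $\mu$ $n$-AD-regular if, for some constant $c_0$,
\begin{equation}\label{ad}
c_0^{-1}r^n\le \mu(B(x,r))\le c_0\,r^n\qquad\text{for $x\in E$, $0<r\le\diam(E)$.}
\end{equation}
Following David and Semmes \cite{DS1}, \cite{DS2}, such a measure is called uniformly $n$-rectifiable if there are $\eta,\Lambda>0$ such that every ball $B(x,r)$ as in \eqref{ad} meets some $\Lambda$-Lipschitz image of a ball of radius $r$ of $\R^n$ in a set of $\mu$-measure at least $\eta r^n$.

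Chousionis, Garnett, Le and Tolsa found that this property can be read off from the masses of balls. Put
$$\theta_\mu(x,r)=\frac{\mu(B(x,r))}{r^n},\qquad \Delta_\mu(x,r)=\theta_\mu(x,r)-\theta_\mu(x,2r).$$
Our purpose is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{CGLT}}]\label{main1}
For an $n$-AD-regular measure $\mu$ in $\R^d$, uniform $n$-rectifiability is equivalent to the existence of a constant $c$ with
\begin{equation}\label{carl}
\int_0^R\!\!\int_{B(x_0,R)}|\Delta_\mu(x,r)|^2\,d\mu(x)\,\frac{dr}r\le c\,R^n\qquad\text{for all $x_0\in E$, $R>0$.}
\end{equation}
\end{theorem}

The longest part of \cite{CGLT} is the proof that \eqref{carl} is necessary. Since the kernel of $\Delta_\mu$ is discontinuous, it is expanded there in wavelets composed with a circular projection, and the terms are controlled by a stopping time argument and the $\alpha$ coefficients of \cite{To1}. We use none of these tools. Our main observation is that, for a measure on a bi-Lipschitz image of $\R^n$, polar coordinates in $\R^n$ write $\Delta_\mu$ as an average of one-dimensional quantities, each of which already has the required cancellation. On a line the discontinuity does no harm, because in one variable the square function estimate for affine approximation holds with the supremum norm.

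That estimate goes back to Dorronsoro \cite{Do} and Jones \cite{Jo}, and we include its short proof. The averaging is the method of rotations of Calder\'on and Zygmund; see Orponen \cite{Or} for a related approach to Dorronsoro's theorem. We pass from bi-Lipschitz images to $\mu$ by the big pieces method of David \cite{Da} and the John--Nirenberg--Str\"omberg argument of \cite[Lemma IV.1.12]{DS2}. Krandel \cite{Kr} used a transfer of this kind for the weak constant density condition. The kernel bounds \eqref{ker} below appear in the work of Tolsa and Toro \cite{TT}, who take Theorem \ref{main1} as an input.

The sufficiency of \eqref{carl} is obtained in \cite{CGLT} from the structure of real analytic varieties and from Tolsa's theorem \cite{To2} on the weak constant density condition. The latter rests on the bilateral weak geometric lemma, on Riesz transform estimates, and on the theorem of Preiss \cite{Pr} that a uniform measure which is nearly flat at infinity is flat. The hardest step of Preiss' theorem was recently simplified by Pigati \cite{Pi}. Our proof of sufficiency shortens this chain. We keep the passage to limit measures from \cite{CGLT}, and the scheme of \cite{To2} (see also \cite{PTT}): flat balls exist, and flatness persists at smaller scales. Analytic varieties, Riesz transforms and the weak constant density condition are not needed. For the rigidity step we follow \cite{Pi} up to the correlation identity \eqref{corr}, and then replace the Young measures and Sobolev estimates of that paper by a few lines on Hermite polynomials. From the theory of rectifiability we quote only the dyadic cubes and the two general facts in Theorem \ref{DS}, neither of which concerns densities.

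The smooth version of the theorem follows with little extra work. Given $\vphi:\R^d\to\R$, let $\vphi_t(x)=t^{-n}\vphi(x/t)$ and
$$\Delta_{\mu,\vphi}(x,t)=(\vphi_t-\vphi_{2t})*\mu(x),\qquad \wt\Delta_{\mu,\vphi}(x,t)=t\,\partial_t(\vphi_t*\mu)(x).$$

\begin{theorem}[{\cite[Theorem 1.2]{CGLT}}]\label{main2}
Let $\vphi(x)=e^{-|x|^{2N}}$ with $N$ a positive integer, or $\vphi(x)=(1+|x|^2)^{-a}$ with $a>n/2$. Then Theorem \ref{main1} remains true with $\Delta_{\mu,\vphi}$ or $\wt\Delta_{\mu,\vphi}$ in place of $\Delta_\mu$.
\end{theorem}

Section \ref{sec:prel} collects the results we quote. Sections \ref{sec:suf} and \ref{sec:nec}, which are independent of each other, contain the two implications of Theorem \ref{main1}. Theorem \ref{main2} is deduced in Section \ref{sec:smooth}.

Balls are open. We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the dimensions and on the constants in the hypotheses at hand, and $A\approx B$ if also $B\lesssim A$.

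\section{Preliminaries}\label{sec:prel}

\subsection{Carleson sets and David cubes}

By \eqref{ad}, $\mu(B(x,r))\lesssim r^n$ for all $x\in\R^d$ and $r>0$, so $\Delta_\mu$ is bounded. A set $A\subset E\times(0,\infty)$ is a \emph{Carleson set} if \eqref{carl} holds with $\chi_A$ in place of $|\Delta_\mu|^2$. When $E$ is bounded, the radii $r>\diam(E)/2$ contribute at most $C\mu(E)\log_+(2R/\diam(E))\lesssim R^n$ to either integral, and so they can be ignored.

For each integer $j$ with $2^{-j}\le\diam(E)$ there is a Borel partition $\DD_j$ of $E$ into ``cubes'' of side $\ell(Q)=2^{-j}$, such that $\DD_{j+1}$ refines $\DD_j$ and
$$\diam(Q)\le\ell(Q),\qquad E\cap B(z_Q,c_1\ell(Q))\subset Q,\qquad \mu(Q)\approx\ell(Q)^n,$$
for some $z_Q\in Q$ and a constant $0<c_1<1$; see \cite[Appendix 1]{Da}. Cubes from different generations are regarded as different. The family formed by $Q$ and its descendants is denoted by $\DD(Q)$.

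\subsection{Two results of David and Semmes}

For $x\in E$ and $r>0$ set
$$b_\mu(x,r)=\inf_L\ \sup_{y\in B(x,r)}\frac{|\dist(y,E)-\dist(y,L)|}r,$$
where $L$ runs over the $n$-planes through $x$. The usual bilateral coefficient $b\beta(x,r)$ is at most $2b_\mu(x,r)$. Thus the second statement below is the bilateral weak geometric lemma criterion.

\begin{theorem}[{\cite[Theorems I.1.57 and I.2.4]{DS2}}]\label{DS}
Let $\mu$ be $n$-AD-regular.
\begin{itemize}
\item[(a)] If $\mu$ is uniformly $n$-rectifiable, there are $\eta,\Lambda>0$ such that, for $x\in E$ and $0<r\le\diam(E)$, some compact set $F\subset E\cap B(x,r)$ with $\mu(F)\ge\eta r^n$ is a $\Lambda$-bi-Lipschitz image of a subset of $\R^n$.
\item[(b)] If $\{b_\mu>\ve\}$ is a Carleson set for every $\ve>0$, then $\mu$ is uniformly $n$-rectifiable.
\end{itemize}
\end{theorem}

\subsection{Weak limits}

Write $\nu_{x,r}(A)=r^{-n}\nu(x+rA)$. Let $\AZ$ be the set of measures whose support contains $0$ and which satisfy \eqref{ad} on their support for all $r>0$. We use the following standard facts; cf.\ \cite[Lemmas III.5.8 and III.5.9]{DS2}. The set $\AZ$ is compact and metrizable in the weak * topology. If $x_j\in E$ and $r_j/\diam(E)\to0$, a subsequence of $\mu_{x_j,r_j}$ converges to an element of $\AZ$. In both situations, $\nu_j\to\nu$ implies that $\int\psi\,d\nu_j\to\int\psi\,d\nu$ whenever $\psi$ is continuous and $O(|y|^{-s})$ at infinity for some $s>n$, and that $\dist(\cdot,\supp\nu_j)\to\dist(\cdot,\supp\nu)$ locally uniformly. Consequently
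\begin{equation}\label{bcont}
b_{\nu_j}(y_j,s_j)\to b_\nu(y,s)\qquad\text{if $y_j\in\supp\nu_j$, $y_j\to y$, $s_j\to s>0$.}
\end{equation}
A measure is \emph{flat} if it equals $c\,\HH^n|_V$ for some $c>0$ and some $n$-plane $V$.

\section{The Carleson condition implies uniform rectifiability}\label{sec:suf}

\subsection{The limit measures}

Let $K_t(x)=(2\pi t)^{-n/2}e^{-|x|^2/(2t)}$, which restricts to the heat kernel on each $n$-plane through $0$. Let $\UU$ be the set of all $\nu\in\AZ$ such that
$$K_t*\nu(x)=K_{4t}*\nu(x)\qquad\text{for $x\in\supp\nu$, $t>0$.}$$
This set is compact, and it is invariant under $\nu\mapsto\nu_{x,r}$ for $x\in\supp\nu$. Let $\nu\in\UU$. Since $|\nabla K_{4^kt}*\nu|\lesssim 2^{-k}t^{-1/2}$, letting $k\to\infty$ shows that $K_t*\nu$ takes a single value $p_\nu(t)\approx1$ on $\supp\nu$. That is,
$$\frac1{p_\nu(t)}\int e^{x\cdot y/t}K_t(y)\,d\nu(y)=e^{|x|^2/(2t)}\qquad\text{for $x\in\supp\nu$.}$$
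Define the moments
$$m_t=m_t(\nu)=\frac1{p_\nu(t)}\int y\,K_t\,d\nu,\qquad M_t=M_t(\nu)=\frac1{t\,p_\nu(t)}\int y\otimes y\,K_t\,d\nu.$$
The vector $m_t$ lies in the span of $\supp\nu$, and the matrices $M_t=M_1(\nu_{0,\sqrt t})$ are nonnegative and uniformly bounded. Expanding both exponentials to second order, we get
\begin{equation}\label{taylor}
\bigl|2x\cdot m_t+x\cdot M_tx-|x|^2\bigr|\lesssim |x|^3/\sqrt t\qquad\text{for $x\in\supp\nu$, $|x|\le\sqrt t$.}
\end{equation}

The next lemma uses the touching point argument from the proof of Marstrand's theorem; see \cite[Chapter 3]{DeL}.

\begin{lemma}\label{lemtouch}
Let $\nu\in\UU$.
\begin{itemize}
\item[(a)] If $\nu$ is supported on an $n$-plane $V$, then $\nu=c\,\HH^n|_V$.
\item[(b)] There are points $x_j\to0$ in $\supp\nu$ and integers $k_j\to\infty$ such that $\nu_{x_j,2^{-k_j}}$ converges to a flat measure.
\item[(c)] The function $p_\nu$ is constant, and $\tr M_t=n$.
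\end{itemize}
\end{lemma}

\begin{proof}
By a blow-up of $\sigma\in\UU$ at $x\in\supp\sigma$ we mean a subsequential limit of $\sigma_{x,2^{-k}}$ as $k\to\infty$. We claim that if $\supp\sigma$ is a proper subset of a linear subspace $W$, then at most two successive blow-ups give a measure supported on a proper subspace of $W$.

Take $z\in W\setminus\supp\sigma$, let $x$ be a point of $\supp\sigma$ nearest to $z$, and put $e=x-z$. A blow-up $\sigma'$ at $x$ is supported on $\{y\in W:y\cdot e\ge0\}$. If it is not supported on $e^\perp$, then $m=m_1(\sigma')\in W$ satisfies $m\cdot e>0$, so $m\neq0$. By \eqref{taylor}, $|y\cdot m|\lesssim|y|^2$ for small $y\in\supp\sigma'$. Hence any blow-up of $\sigma'$ at $0$ is supported on $W\cap m^\perp$, and the claim follows.

No element of $\AZ$ is supported on an $(n-1)$-plane. So in (a) the claim gives $\supp\nu=V$. Then $K_t*\nu$ is constant on $V$ for each $t$, and (a) follows on letting $t\to0$.

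Let $\TT\subset\UU$ be the set of all limits of sequences $\nu_{x_j,2^{-k_j}}$ with $x_j\to0$ in $\supp\nu$ and $k_j\to\infty$. It is nonempty and, by a diagonal argument, it contains all blow-ups of its elements. Choose $\sigma\in\TT$ whose support spans a subspace $W$ of least dimension. By the claim, $\supp\sigma=W$. Then \eqref{ad} forces $\dim W=n$, and $\sigma$ is flat by (a). This proves (b).

Rescaling by a power of $2$ does not change $p_\nu$, so $p_\nu=p_\sigma$ is constant. Differentiating $\int K_t\,d\nu$ in $t$ now gives $\tr M_t=n$.
\end{proof}

\subsection{Flatness at large scales}

In view of Lemma \ref{lemtouch}(c), the following is a form of Preiss' rigidity theorem for uniform measures.

\begin{propo}\label{rigid}
There is $\ve_0>0$ such that every $\nu\in\UU$ with $b_\nu(0,r)\le\ve_0$ for all $r\ge1$ is flat.
\end{propo}

We need two lemmas. The first one goes back to \cite{Pr} and \cite{KP}; see also \cite[Section 2]{Pi}. Given an $n$-plane $V$ through $0$, we denote by $\pi$ the orthogonal projection onto $V$, and $x^\perp=x-\pi x$.

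\begin{lemma}\label{lemcyl}
If $\ve_0$ is small enough and $\nu$ is as in Proposition \ref{rigid}, there are an $n$-plane $V$ through $0$ and $m\in V^\perp$ such that $m_t\to m$ as $t\to\infty$ and
$$|x^\perp-m|=|m|\qquad\text{for all $x\in\supp\nu$.}$$
\end{lemma}

\begin{proof}
Choose $\ve_0$ so that every $\sigma\in\UU$ with $\sup_{r>0}b_\sigma(0,r)\le\ve_0$ has these two properties: exactly $n$ eigenvalues of $M_1(\sigma)$ exceed $1/2$; and every unit vector in the span $V$ of the corresponding eigenvectors is within $1/(4n)$ of $\supp\sigma$. This is possible by compactness. Indeed, a limit of such measures as $\ve_0\to0$ is flat, by \eqref{bcont} and Lemma \ref{lemtouch}(a), and for a flat measure $M_1$ is the orthogonal projection onto the support.

By \eqref{taylor}, $x\cdot m_t$ stays bounded as $t\to\infty$ for each $x\in\supp\nu$. Since $m_t$ lies in the span of these points, it stays bounded too. Take $t_j\to\infty$ with $m_{t_j}\to m$ and $\nu_{0,\sqrt{t_j}}\to\sigma$, and let $M=M_1(\sigma)=\lim M_{t_j}$. From \eqref{taylor}, and then by rescaling, we obtain
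\begin{equation}\label{quadric}
|x|^2-x\cdot Mx=2x\cdot m\ \text{ on $\supp\nu$},\qquad |x|^2=x\cdot Mx\ \text{ on $\supp\sigma$.}
\end{equation}
By \eqref{bcont}, $\sigma$ has the two properties above. The quadratic form $q(v)=v\cdot Mv-|v|^2$ on $V$ has trace $-\tr(M|_{V^\perp})\le0$, because $\tr M=n$. So $q(e)\le-\|q\|/n$ for some unit vector $e\in V$, where $\|q\|$ is the operator norm. If $x\in\supp\sigma$ is within $1/(4n)$ of $e$, then \eqref{quadric} gives
$$0\le|x^\perp|^2-x^\perp\cdot Mx^\perp=q(\pi x)\le q(e)+\frac{3\|q\|}{4n}\le-\frac{\|q\|}{4n}.$$
Thus $q=0$ and $\tr(M|_{V^\perp})=0$, that is, $M=\pi$.

Now \eqref{quadric} and Lemma \ref{lemtouch}(a) show that $\supp\sigma=V$, and that $|x^\perp|^2=2x\cdot m$ on $\supp\nu$. In particular $x\cdot m\ge0$ on $\supp\nu$, and hence on $\supp\sigma$. So $m\perp V$, and $|x^\perp-m|=|m|$ on $\supp\nu$.

As $x^\perp$ is bounded on $\supp\nu$, every limit of $\nu_{0,\sqrt t}$ as $t\to\infty$ is supported on $V$, and so is flat. Therefore $M_t\to\pi$. By \eqref{taylor}, $x\cdot(m_t-m)\to0$ for all $x\in\supp\nu$, and so $m_t\to m$.
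\end{proof}

The second lemma takes the place of \cite[Lemma 3.1 and Corollary 3.2]{Pi}, with which it shares the use of finite dimensionality for the linear term.

\begin{lemma}\label{lemherm}
There is no measurable $h:\R^n\to\R^d$ with $|h|\le1$ such that, whenever $0<s<t$,
\begin{equation}\label{corr}
\int K_t\,h\,dv=0,\qquad \iint K_s(v)\,K_{t-s}(v-w)\;h(v)\cdot h(w)\,dv\,dw=\frac st.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=K_1\,dv$ be the standard Gaussian measure. Then $L^2(\gamma;\R^d)$ is the orthogonal sum of the finite dimensional spaces $H_k$ of Hermite polynomials of degree $k$. Mehler's formula states that, if $F_k$ and $G_k$ are the components of $F$ and $G$, and $0<\rho<1$,
$$\iint F(v)\cdot G\bigl(\rho v+\sqrt{1-\rho^2}\,z\bigr)\,d\gamma(v)\,d\gamma(z)=\sum_{k\ge0}\rho^k\langle F_k,G_k\rangle.$$
Suppose $h$ exists, and let $h_k(t)\in H_k$ be the components of $v\mapsto h(\sqrt t\,v)$. Then $\sum_k\|h_k(t)\|_2^2\le1$, and \eqref{corr} says that $h_0(t)=0$ and
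$$\sum_{k\ge1}\rho^k\langle h_k(s),h_k(t)\rangle=\rho^2,\qquad\text{where }\rho=\sqrt{s/t}.$$
A nonzero $P\in H_2$ does not have constant modulus, so $\|P\|_1<\|P\|_2$. By compactness, $\|P\|_1\le\kappa\|P\|_2$ on $H_2$ for some $\kappa<1$. Since $|h|\le1$, we have $\|h_2(t)\|_2^2\le\|h_2(t)\|_1$, and hence $\|h_2(t)\|_2\le\kappa$. The terms with $k\geq3$ add up to at most $\rho^3$ in absolute value, so
$$\bigl|\langle h_1(s),h_1(t)\rangle-\rho\bigr|\le\rho\,(\kappa^2+\rho).$$
Taking $\rho=(1-\kappa^2)/2$, we find that $\|h_1(t)\|_2\ge(1-\kappa^2)^2/4$ for all $t$. Now choose $t_j$ such that $t_j/t_{j+1}\to0$ and $h_1(t_j)$ converges in $H_1$. The same inequality gives $\langle h_1(t_j),h_1(t_{j+1})\rangle\to0$. So the limit is $0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $V$ and $m$ be as in Lemma \ref{lemcyl}. If $m=0$, then $\nu$ is flat by Lemma \ref{lemtouch}(a). We suppose that $m\ne0$ and, following \cite{Pi}, derive \eqref{corr}. In this proof constants may depend on $\nu$.

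After a dilation, and multiplication by a constant (which only changes $c_0$), we have $|m|=1$ and $p_\nu=1$. Then $f(x)=x^\perp-m$ is a unit vector for $x\in\supp\nu$, and
\begin{equation}\label{mean}
\int K_t\,f\,d\nu=m_t^\perp-m\to0\qquad\text{as $t\to\infty$.}
\end{equation}
By Lemma \ref{lemtouch}(a), $\nu_{x_j,R_j}\to\HH^n|_V$ whenever $x_j\in\supp\nu$ and $R_j\to\infty$. It follows that every point of $V$ is within some fixed distance $D\geq1$ of the closed set $Z=\pi(\supp\nu)$. Otherwise there are $v_j\in V$ and $x_j\in\supp\nu$ with $R_j=|v_j-\pi x_j|=\dist(v_j,Z)\to\infty$. The unit vectors $(v_j-\pi x_j)/R_j\in V$ are then at distance at least $1$ from $\supp\nu_{x_j,R_j}$, contrary to the convergence of supports.

For $v\in V$ put
$$u_t(v)=\int K_t(v-\pi y)\,d\nu(y)-1,$$
so that $u_{s+t}=K_s*u_t$ on $V$. For $x,y\in\supp\nu$ we have
$$K_t(\pi x-\pi y)=K_t(x-y)\,e^{(1-f(x)\cdot f(y))/t}.$$
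Since $K_t*\nu(x)=1$, this gives
\begin{equation}\label{key}
t\,u_t(\pi x)=1-f(x)\cdot \bigl(K_t*(f\nu)\bigr)(x)+O(1/t)\qquad\text{for $x\in\supp\nu$, $t\ge1$.}
\end{equation}

Let $t\ge1$. By \eqref{key}, $|u_t|\lesssim1/t$ on $Z$, and by the growth of $\nu$, $|\nabla^2u_t|\lesssim1/t$ on $V$. Given $v\in Z$, let $e$ be a unit vector in the direction of $\nabla u_t(v)$, and take $v'\in Z$ within $D$ of $v+2De$. By Taylor's formula,
$$D\,|\nabla u_t(v)|\le\nabla u_t(v)\cdot(v'-v)\lesssim1/t.$$
Using Taylor's formula again, we get $|u_t|\lesssim1/t$ on all of $V$. Then $u_{2t}=K_t*u_t$ gives $|\nabla u_{2t}|\lesssim t^{-3/2}$ on $V$.

Choose $R_j\to\infty$ so that, with $\nu_j=\nu_{0,R_j}$ and $f_j(x)=f(R_jx)$, the measures $f_j\nu_j$ converge. Their limit is $h\,\HH^n|_V$ with $|h|\le1$, and the first identity in \eqref{corr} follows from \eqref{mean}. Fix $0<s<t$ and set $\psi_j(v)=R_j^2\,u_{R_j^2(t-s)}(R_jv)$. Then \eqref{key} reads
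\begin{equation}\label{keyj}
(t-s)\,\psi_j(\pi x)=1-f_j(x)\cdot \bigl(K_{t-s}*(f_j\nu_j)\bigr)(x)+o(1),
\end{equation}
uniformly on $\supp\nu_j$. By the preceding paragraph, the $\psi_j$ are uniformly bounded and uniformly Lipschitz for large $j$. Since $\nu_j\to\HH^n|_V$, it follows that
$$\int\psi_j(\pi x)K_s(x)\,d\nu_j(x)=\int_V\psi_jK_s\,dv+o(1)=R_j^2\,u_{R_j^2t}(0)+o(1)\to\frac1t,$$
where the last step uses \eqref{key} at $x=0$ and \eqref{mean}. Also, $K_{t-s}*(f_j\nu_j)$ converges to $K_{t-s}*(h\,\HH^n|_V)$ boundedly and locally uniformly. So, integrating \eqref{keyj} against $K_s\,d\nu_j$, we see that the double integral in \eqref{corr} equals $1-(t-s)/t=s/t$. This contradicts Lemma \ref{lemherm}.
\end{proof}

\subsection{Counting the cubes which are not flat}

Of \eqref{carl} we will use only the following consequence of Chebyshev's inequality:
\begin{equation}\label{weak}
\{(x,r)\in E\times(0,\infty):|\Delta_\mu(x,r)|>\delta\}\ \text{ is a Carleson set for every $\delta>0$.}
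\end{equation}
For $0<\delta<1$, call a cube $Q$ \emph{$\delta$-good} if $\ell(Q)\le\delta\diam(E)$ and
$$\int_{\delta\ell(Q)}^{\ell(Q)/\delta}\mu\bigl(\{x\in B(z_Q,\ell(Q)/\delta):|\Delta_\mu(x,r)|>\delta\}\bigr)\,\frac{dr}r\le\delta\,\ell(Q)^n.$$
This condition becomes stronger as $\delta$ decreases. For fixed $\delta$ the regions of integration have bounded overlap, and only boundedly many generations have $\ell(Q)>\delta\diam(E)$. So \eqref{weak} implies
\begin{equation}\label{bad}
\sum_{Q\in\DD(Q_0),\ Q\text{ not $\delta$-good}}\mu(Q)\le C(\delta)\,\mu(Q_0)\qquad\text{for every cube $Q_0$.}
\end{equation}

\begin{lemma}\label{lemlim}
If $Q_j$ is $1/j$-good and $x_j\in Q_j$, then a subsequence of $\mu_j=\mu_{x_j,\ell(Q_j)}$ converges to an element of $\UU$.
\end{lemma}

\begin{proof}
We may assume that $\mu_j\to\nu\in\AZ$. The functions $\Delta_{\mu_j}$ are uniformly bounded, and the integral of $|\Delta_{\mu_j}|\,d\mu_j\,dr$ over any compact subset of $\R^d\times(0,\infty)$ tends to $0$. By Fubini's theorem,
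$$(K_t-K_{4t})*\mu_j(x)=(2\pi)^{-n/2}\int_0^\infty\Delta_{\mu_j}(x,\sqrt t\,s)\,s^{n+1}e^{-s^2/2}\,ds.$$
Hence $\int_B|(K_t-K_{4t})*\mu_j|\,d\mu_j\to0$ for every ball $B$ and every $t>0$. The integrands converge locally uniformly, so the continuous function $(K_t-K_{4t})*\nu$ vanishes on $\supp\nu$.
\end{proof}

Fix $0<\ve\le\ve_0$. Call a cube $Q$ \emph{$N$-flat} if $b_\mu(x,r)\le\ve$ for all $x\in Q$ and $\ell(Q)\le r\le N\ell(Q)$.

\begin{lemma}\label{lemflat}
There are $N\ge2$ and $\delta>0$ such that, for every $\delta$-good cube $Q$:
\begin{itemize}
\item[(a)] if $Q$ is $N$-flat, so are its children;
\item[(b)] some $P\in\DD(Q)$ with $\ell(P)\ge\delta\,\ell(Q)$ is $N$-flat.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose (a) fails with $N=j$ and $\delta=1/j$ for every $j\geq2$. Then there are $1/j$-good, $j$-flat cubes $Q_j$, points $x_j\in Q_j$ and numbers $s_j\in[1/2,1]$ with $b_\mu(x_j,s_j\ell(Q_j))>\ve$. By \eqref{bcont}, the limit $\nu$ from Lemma \ref{lemlim} satisfies $b_\nu(0,r)\le\ve$ for all $r\ge1$, and $b_\nu(0,s)\ge\ve$ for some $s$. This contradicts Proposition \ref{rigid}. So (a) holds for some $N$, which we fix, and all small $\delta$.

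Suppose now that for every $j$ there is a $1/j$-good cube $Q_j$ for which (b) fails with $\delta=1/j$. Let $\mu_j\to\nu$ be as in Lemma \ref{lemlim}, with $x_j=z_{Q_j}$. By Lemma \ref{lemtouch}(b) and \eqref{bcont}, there are $z\in\supp\nu\cap B(0,c_1)$ and $s=2^{-k}\le1$ such that
$$b_\nu(y,r)\le\ve/2\qquad\text{for $y\in\supp\nu$, $|y-z|\le s$, $s\le r\le Ns$.}$$
Take $z_j\in\supp\mu_j$ with $z_j\to z$, and let $P_j$ be the cube of side $s\,\ell(Q_j)$ which contains $x_j+\ell(Q_j)z_j$. For large $j$ we have $P_j\in\DD(Q_j)$ and $s\ge1/j$, and $P_j$ is $N$-flat by \eqref{bcont}. This is a contradiction.
\end{proof}

\begin{theorem}\label{teosuf}
An $n$-AD-regular measure which satisfies \eqref{weak} is uniformly $n$-rectifiable.
\end{theorem}

\begin{proof}
Given $0<\ve\le\ve_0$, take $N$ and $\delta$ from Lemma \ref{lemflat}, and fix a cube $Q_0$. Call a proper descendant of $Q_0$ \emph{new} if it is $N$-flat and its parent is not. Consider the chain of cubes of $\DD(Q_0)$ which contain a given point. On the way down from one new cube to the next, some $N$-flat cube has a child which is not $N$-flat, and by (a) that cube is not $\delta$-good. So the number of new cubes in the chain exceeds the number of cubes which are not $\delta$-good by at most one. Integrating over $Q_0$ and using \eqref{bad}, we get
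$$\sum_{P\text{ new}}\mu(P)\le(1+C(\delta))\,\mu(Q_0).$$
If $Q\in\DD(Q_0)$ is $\delta$-good but not $N$-flat, then by (b) it has a new descendant $P$ with $\ell(P)\ge\delta\ell(Q)$. We have $\mu(Q)\lesssim\delta^{-n}\mu(P)$, and each $P$ arises from at most $\log_2(1/\delta)$ cubes $Q$. Together with \eqref{bad}, this gives
$$\sum_{Q\in\DD(Q_0),\ Q\text{ not $N$-flat}}\mu(Q)\le C'(\delta)\,\mu(Q_0).$$
If $b_\mu(x,r)>\ve$, then the cube $Q\ni x$ with $\ell(Q)\le r<2\ell(Q)$ is not $N$-flat. Hence $\{b_\mu>\ve\}$ is a Carleson set, and Theorem \ref{DS}(b) applies.
\end{proof}

\begin{rem}
Let $E$ be unbounded, and let $F$ be continuous and strictly increasing on $[c_0^{-1},c_0]$. Where $|\Delta_\mu|>\delta$, the quantity $|F(\theta_\mu(x,r))-F(\theta_\mu(x,2r))|$ is bounded below by a positive constant. So the analogue of \eqref{carl} for this quantity implies \eqref{weak}, and hence uniform rectifiability, as conjectured by Le \cite[Section 5]{Le}.
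\end{rem}

\section{Uniform rectifiability implies the Carleson condition}\label{sec:nec}

This section contains the other half of Theorem \ref{main1}.

\begin{theorem}\label{teonec}
Every uniformly $n$-rectifiable measure satisfies \eqref{carl}.
\end{theorem}

For a real measure $\nu$ in a Euclidean space $\R^D$, let
$$S\nu(x)=\left(\int_0^\infty|\Delta_\nu(x,r)|^2\,\frac{dr}r\right)^{1/2}.$$
We have $\Delta_\nu(x,r)=\int k_{|x-y|}(r)\,d\nu(y)$, where $k_a(r)=r^{-n}\chi_{\{r>a\}}-(2r)^{-n}\chi_{\{2r>a\}}$. Treating the two terms of $k_a$ separately, one sees that in $L^2(dr/r)$
\begin{equation}\label{ker}
\|k_a\|\lesssim a^{-n},\qquad \|k_a-k_{a'}\|\lesssim\frac{|a-a'|^{1/2}}{a^{n+1/2}}\quad\text{if $|a-a'|\le a/2$.}
\end{equation}

\subsection{An estimate in one variable}

For a vector valued function $F$ on $\R$, set
$$\beta_F(u,r)=\frac1r\,\sup_{0\le s\le r}\Bigl|F(u+s)-F(u)-\frac sr\bigl(F(u+r)-F(u)\bigr)\Bigr|.$$

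\begin{lemma}\label{lembeta}
If $F$ is locally absolutely continuous and $F'\in L^2(\R)$, then
$$\int_0^\infty\!\!\int_\R\beta_F(u,r)^2\,du\,\frac{dr}r\lesssim\|F'\|_2^2.$$
\end{lemma}

\begin{proof}
Let $e(u,r)=|F(u)-2F(u+r/2)+F(u+r)|/r$. By Plancherel's theorem, the norm of $e$ in $L^2(du\,dr/r)$ is $C\|F'\|_2$, since $\int_0^\infty|1-e^{is/2}|^4s^{-3}\,ds<\infty$. Let $F_k$ be the piecewise affine interpolant of $F$ at the points $u+i2^{-k}r$, $0\le i\le2^k$. On $[u,u+r]$ we have $F-F_0=\sum_{k\ge0}(F_{k+1}-F_k)$, and $|F_{k+1}-F_k|$ is largest at one of the new nodes. Therefore
$$\beta_F(u,r)\le\sum_{k\ge0}2^{-k}\Bigl(\sum_{0\le i<2^k}e(u+i2^{-k}r,\,2^{-k}r)^2\Bigr)^{1/2}.$$
In $L^2(du\,dr/r)$, the norm of the $k$-th term is $2^{-k/2}$ times that of $e$.
\end{proof}

\subsection{Estimates on a bi-Lipschitz image}

In the next two lemmas, $\Phi:\R^n\to\R^D$ is $\Lambda$-bi-Lipschitz and $B\subset\R^n$ is any ball of radius $R$. For a function $g$ on $\R^n$, we denote by $\sigma_g$ the image of the measure $g\,du$ under $\Phi$.

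\begin{lemma}\label{lemrot}
If $0\le g\in L^2(\R^n)$, then
$$\int_BS\sigma_g(\Phi(u))\,du\lesssim R^{n/2}\|g\|_2.$$
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $|\Delta_{\sigma_g}(x,r)|\lesssim r^{-n/2}\|g\|_2$, which takes care of the radii $r\ge R$. For the other radii we use polar coordinates centered at $u$:
$$\theta_{\sigma_g}(\Phi(u),r)=\int_{\mathbb S^{n-1}}T_\omega(u,r)\,d\omega,\qquad T_\omega(u,r)=\frac1{r^n}\int_{J(r)}g(u+s\omega)\,s^{n-1}\,ds,$$
where $J(r)=\{s>0:|\Phi(u+s\omega)-\Phi(u)|<r\}$.

Fix $\omega$ and a line $L$ with direction $\omega$ on which $g$ is square integrable. We identify $L$ with $\R$, regard $\Phi$ and $g$ as functions of one variable, and let $G$ be a primitive of $g$. Given $u\in L$ and $r>0$, put
$$\ell=2\Lambda r,\qquad a=\frac{|\Phi(u+\ell)-\Phi(u)|}\ell\in[\Lambda^{-1},\Lambda],\qquad \bar g=\frac{G(u+\ell)-G(u)}\ell,$$
and write $\beta_\Phi=\beta_\Phi(u,\ell)$, $\beta_G=\beta_G(u,\ell)$. We claim that
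\begin{equation}\label{ray}
\Bigl|T_\omega(u,r')-\frac{\bar g}{n\,a^n}\Bigr|\lesssim\bar g\,\beta_\Phi+\beta_G\qquad\text{for $r\le r'\le2r$.}
\end{equation}
Indeed, $J(r')\subset(0,\ell)$, and on this interval $|\Phi(u+s)-\Phi(u)|$ differs from $as$ by at most $\ell\beta_\Phi$. As $r'/a\le\ell$, it follows that
$$(0,s_-)\subset J(r')\subset(0,s_+)\quad\text{for some $s_\pm\in[0,\ell]$ with $|s_\pm-r'/a|\le\Lambda\ell\beta_\Phi$.}$$
Since $g\ge0$, the integral over $J(r')$ lies between the integrals over these two intervals. We have $|G(u+s)-G(u)-\bar gs|\le\ell\beta_G$ on $[0,\ell]$, so integration by parts gives
$$\int_0^{s_\pm}g(u+s)\,s^{n-1}\,ds=\frac{\bar g\,s_\pm^n}n+O(\ell^n\beta_G)=\frac{\bar g\,(r')^n}{n\,a^n}+O\bigl(\ell^n(\bar g\,\beta_\Phi+\beta_G)\bigr).$$
This proves \eqref{ray}.

The main term in \eqref{ray} does not depend on $r'$. So, if $g^*$ is the Hardy--Littlewood maximal function of $g$ on $L$,
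$$|T_\omega(u,r)-T_\omega(u,2r)|\lesssim g^*(u)\,\beta_\Phi(u,2\Lambda r)+\beta_G(u,2\Lambda r).$$
For $u\in L\cap B$ and $r<R$, the right side involves $\Phi$ only on an interval of length $CR$. Extending $\Phi$ from this interval by constants, we may apply Lemma \ref{lembeta} with $\|\Phi'\|_2^2\lesssim R$. We also apply it to $G$. By Cauchy--Schwarz and the maximal theorem,
$$\int_{L\cap B}\left(\int_0^R|T_\omega(u,r)-T_\omega(u,2r)|^2\,\frac{dr}r\right)^{1/2}du\lesssim R^{1/2}\|g\|_{L^2(L)}.$$
Now integrate over the lines with direction $\omega$ which meet $B$. By Cauchy--Schwarz, the result is at most $CR^{n/2}\|g\|_2$. Minkowski's inequality in $\omega$ completes the proof.
\end{proof}

To handle measures which do not live on $\Phi(\R^n)$, we move their mass onto this set.

\begin{lemma}\label{lemsweep}
Let $\nu$ be a positive measure in $\R^D$ such that $\nu(\R^D)\lesssim R^n$ and $\nu(B(x,r))\lesssim r^n$ for all $x$ and $r$. Then
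$$\int_BS\nu(\Phi(u))\,du\lesssim R^n.$$
\end{lemma}

\begin{proof}
Let $\Gamma=\Phi(\R^n)$. By the growth condition, $\nu|_\Gamma=\sigma_{g}$ for some $g$ with $0\le g\lesssim1$, so $\|g\|_2^2\lesssim R^n$. Lemma \ref{lemrot} applies to this part of $\nu$, and we may assume that $\nu(\Gamma)=0$.

For $y\notin\Gamma$ let $\rho_y=\dist(y,\Gamma)$. The set $U_y=\Phi^{-1}(B(y,2\rho_y))$ has Lebesgue measure $|U_y|\approx\rho_y^n$. Put
$$g_y=\frac{\chi_{U_y}}{|U_y|},\qquad g=\int g_y\,d\nu(y).$$
If $\rho_{y'}\le\rho_y$, then $\int g_y\,g_{y'}\,du$ is at most $1/|U_y|$, and it vanishes unless $|y-y'|<4\rho_y$. By symmetry,
$$\|g\|_2^2\le2\int\frac{\nu(B(y,4\rho_y))}{|U_y|}\,d\nu(y)\lesssim R^n.$$
Minkowski's inequality gives $S\nu\le S\sigma_g+\int S(\delta_y-\sigma_{g_y})\,d\nu(y)$, where $\delta_y$ is the Dirac mass. So, by Lemma \ref{lemrot}, it is enough to check that
$$\int_{\R^n}S(\delta_y-\sigma_{g_y})(\Phi(u))\,du\lesssim1\qquad\text{for $y\notin\Gamma$.}$$
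The set where $|\Phi(u)-y|<4\rho_y$ is contained in a ball of radius $C\rho_y$. There we use the bound $S\delta_y\lesssim\rho_y^{-n}$ on $\Gamma$, and Lemma \ref{lemrot} with $\|g_y\|_2\approx\rho_y^{-n/2}$. Outside this set, since $\sigma_{g_y}$ is a probability measure on $B(y,2\rho_y)$, \eqref{ker} bounds the integrand by $C\rho_y^{1/2}|\Phi(u)-y|^{-n-1/2}$, whose integral there is also $\lesssim1$.
\end{proof}

\subsection{Proof of Theorem \ref{teonec}}

Let $Q$ be a cube. By Theorem \ref{DS}(a), there is a bi-Lipschitz map $\xi$ from a subset of $\R^n$ onto a compact set $F\subset Q$ with $\mu(F)\gtrsim\mu(Q)$. Extend $\xi$ and $\xi^{-1}$ to Lipschitz maps $\xi:\R^n\to\R^d$ and $\zeta:\R^d\to\R^n$. We use the standard extension
$$\Phi(u)=\bigl(\xi(u),\,u-\zeta(\xi(u))\bigr)\in\R^{d+n}.$$
It is bi-Lipschitz, because $(x,v)\mapsto v+\zeta(x)$ is a Lipschitz left inverse. Identifying $\R^d$ with $\R^d\times\{0\}$, we have $F\subset\Phi(B)$ for a ball $B$ of radius $C\ell(Q)$, and $\mu|_F\lesssim\sigma_{\chi_B}$ by the growth of $\mu$.

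For $x\in Q$ and $r<\ell(Q)$, $\Delta_\mu(x,r)$ depends only on $\nu=\mu|_{B(z_Q,3\ell(Q))}$, and Lemma \ref{lemsweep} gives $\int_FS\nu\,d\mu\lesssim\mu(Q)$. By Chebyshev's inequality, there is a set $F_Q\subset Q$ such that, with $\eta>0$ independent of $Q$,
\begin{equation}\label{piece}
\mu(F_Q)\ge\eta\,\mu(Q),\qquad\int_0^{\ell(Q)}|\Delta_\mu(x,r)|^2\,\frac{dr}r\lesssim1\quad\text{for $x\in F_Q$.}
\end{equation}

Next, if $|x-x'|\le\ell$, then
\begin{equation}\label{osc}
\int_\ell^\infty|\Delta_\mu(x,r)-\Delta_\mu(x',r)|^2\,\frac{dr}r\lesssim1.
\end{equation}
Indeed, the part of $\mu$ in $B(x,2\ell)$ contributes $O((\ell/r)^n)$ to the difference. By \eqref{ker}, the contribution of the rest has norm at most $C\int_{|y-x|\ge2\ell}\ell^{1/2}|y-x|^{-n-1/2}\,d\mu(y)\lesssim1$. From \eqref{piece}, \eqref{osc} and the boundedness of $\Delta_\mu$ we obtain
\begin{equation}\label{above}
\int_{\ell(P)/2}^{\ell(Q)}|\Delta_\mu(x,r)|^2\,\frac{dr}r\le C_1\qquad\text{if $x\in P\in\DD(Q)$ and $P\cap F_Q\ne\varnothing$.}
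\end{equation}

For $k\ge1$ let
$$A_k=\sup_Q\frac1{\mu(Q)}\int_Q\int_{2^{-k}\ell(Q)}^{\ell(Q)}|\Delta_\mu(x,r)|^2\,\frac{dr}r\,d\mu(x),$$
which is finite because $\Delta_\mu$ is bounded. Given $Q$, let $P_i$ be the maximal cubes of $\DD(Q)$ which miss $F_Q$. Their total measure is at most $(1-\eta)\mu(Q)$. For $x\in P_i$ we apply \eqref{above} to the parent of $P_i$. For the other points of $Q$ we apply it to arbitrarily small cubes. What remains is the integral over $x\in P_i$ and $2^{-k}\ell(Q)<r<\ell(P_i)$, which is at most $A_k\,\mu(P_i)$. Hence
$$A_k\le C_1+(1-\eta)A_k,$$
and so $A_k\le C_1/\eta$. Letting $k\to\infty$, and covering $E\cap B(x_0,R)$ by a bounded number of cubes of side comparable to $\min(R,\diam(E))$, we get \eqref{carl}. \qed

\medskip

Theorems \ref{teosuf} and \ref{teonec} together prove Theorem \ref{main1}.

\section{Proof of Theorem \ref{main2}}\label{sec:smooth}

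Let $\Omega_\mu$ denote either $\Delta_{\mu,\vphi}$ or $\wt\Delta_{\mu,\vphi}$. Write $\vphi(x)=\phi(|x|)$ and $w(s)=-s^{n+1}\phi'(s)$. Then $\vphi_t*\mu(x)=\int_0^\infty\theta_\mu(x,ts)\,w(s)\,ds/s$, and so
\begin{equation}\label{avg}
\Omega_\mu(x,t)=\int_0^\infty\bigl(\theta_\mu(x,ts)-\theta_\mu(x,t)\bigr)\,W(s)\,\frac{ds}s,
\end{equation}
where $W(s)$ is $w(s)-w(s/2)$ or $-sw'(s)$. Here we used that $\int_0^\infty W\,ds/s=0$. In both cases $|W(s)|\lesssim\min(s,1/s)^\tau$ for some $\tau>0$.

Suppose $\mu$ is uniformly $n$-rectifiable. Section \ref{sec:nec} applies without change to $\theta_\mu(x,r)-\theta_\mu(x,\lambda r)$, uniformly in $1\le\lambda\le2$, because \eqref{ray} holds for all $r'\in[r,2r]$ and \eqref{ker} holds term by term. The difference in \eqref{avg} is a sum of $O(1+|\log s|)$ such quantities, taken at radii between $t$ and $ts$. Since $\theta_\mu$ is bounded, its norm in $L^2(B(x_0,R)\times(0,R),\,d\mu\,dt/t)$ is at most $C(1+|\log s|)^{3/2}R^{n/2}$. Minkowski's inequality now gives \eqref{carl} for $\Omega_\mu$.

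For the converse, define good cubes with $\Omega_\mu$ in place of $\Delta_\mu$. Only Lemma \ref{lemlim} has to be checked. The functions $\Omega_{\mu_j}$ are uniformly bounded and converge to $\Omega_\nu$ locally uniformly, so $\Omega_\nu=0$ on $\supp\nu\times(0,\infty)$. In both cases $\vphi_t*\nu(x)=\vphi_{2t}*\nu(x)$ for $x\in\supp\nu$ and $t>0$. That is, every dilate of $\vphi$ has the same integral against $\nu_{x,1}$ and $\nu_{x,2}$. If $\vphi(y)=e^{-|y|^{2N}}$, uniqueness for the Laplace transform shows that $|y|$ has the same distribution under these two measures. If $\vphi(y)=(1+|y|^2)^{-a}$, the same uniqueness and the identity
$$(t+|y|^2)^{-a}=\frac1{\Gamma(a)}\int_0^\infty e^{-ts}\,s^{a-1}e^{-s|y|^2}\,ds$$
show that each $e^{-s|y|^2}$ has the same integral against both. Either way, $K_t*\nu(x)=K_{4t}*\nu(x)$ for all $t>0$, and so $\nu\in\UU$. \qed

\end{document}
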